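# Parameterised Holants of Arbitrary Rank: A Classification on Every Finite Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the complexity of parameterised holant problems on hypergraphs depends on the rank, that is, on the number of constraints in which a variable may occur. Aivasiliotis, Göbel and Roth classified these problems for symmetric Boolean signatures when the rank is a parameter, and left unbounded rank open.

We remove both the rank parameter and the Boolean restriction. Every finite set of symmetric complex-valued signatures, on any finite domain, has one of three behaviours. The problem is solvable in polynomial time at all ranks, or it becomes #W[1]-hard precisely at logarithmic rank, or it is #W[1]-hard at constant rank.

For Boolean signatures of unbounded rank we also give explicit criteria for #W[1]-equivalence and for #W[2]-hardness. They cover all signatures with finite or cofinite support. In the #W[2]-hard cases with cofinite support, the linear exponent of exhaustive search is optimal unless FPT = #W[1].

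## 1 Introduction

Many parameterised counting problems ask for the assignments that satisfy a system of constraints and have exactly $k$ non-zero variables. Examples are matchings, hitting sets and codewords of weight $k$. Their constraints have unbounded arity, but depend only on how often each non-zero value occurs. Parameterised holants on hypergraphs [2] provide a common language for such valued constraint satisfaction problems (VCSPs).

### 1.1 Parameterised VCSPs and Hypergraph Holants

Fix a domain $\{0,1,\dots,q\}$ with $q\ge1$. The Boolean case is $q=1$. A *signature* is a computable function $s:\mathbb N^q\to\overline{\mathbb Q}$. A *signature grid* $\Omega$ over a finite set $\mathcal S$ of signatures is a hypergraph in which every vertex $v$ carries some $s_v\in\mathcal S$. We write $m$ for the number of hyperedges, $N$ for the number of vertices, and $r$ for the rank, the largest size of a hyperedge.

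An *assignment* $\sigma$ gives each hyperedge a value in the domain. Its size $|\sigma|$ is the number of non-zero values. The vector $\nu_v(\sigma)\in\mathbb N^q$ counts the hyperedges at $v$ with each non-zero value. We set

$$\mathsf{Holant}(\Omega,k)=\sum_{|\sigma|=k}\ \prod_v s_v(\nu_v(\sigma)).$$

The problem $\text{p-Holant}^{\mathsf{UBD}}(\mathcal S)$ asks for this value, with $k\geq 1$ as the only parameter. Its restriction to $d$-uniform hypergraphs is $\text{p-Holant}^{d}_{\mathsf{uni}}(\mathcal S)$.

Hyperedges are the variables of the corresponding VCSP, and vertices are its constraints. We therefore allow repeated hyperedges. For $q=1$, all hardness results below also hold without repetitions.

Call $s$ *geometric* if $s(\nu)=c\,\alpha_1^{\nu_1}\cdots\alpha_q^{\nu_q}$ for some constants, where $0^0=1$. For $q=1$, the sets of geometric signatures are the sets of type $\mathbb T[1]$ in [2]. We write $\mathcal S_0=\{s\in\mathcal S: s(0)=0\}$.

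### 1.2 Existing Results for Parameterised Holants

The following theorem extends the classification on graphs from [3].

**Theorem 1.1** (Aivasiliotis, Göbel and Roth [2]). *Let $q=1$. If every signature in $\mathcal S\setminus\mathcal S_0$ is geometric, the holant can be computed in time $f(k,r)\cdot\tilde O(|\Omega|)$. Otherwise $\text{p-Holant}^{d}_{\mathsf{uni}}(\mathcal S)$ is #W[1]-hard for every $d\ge2$, even without repeated hyperedges.*

For unbounded rank, the same paper proves W[2]-hardness for the hitting set signature and leaves the classification open. It also derives lower bounds on the exponent from the Exponential Time Hypothesis. That hypothesis has since been refuted (see [12] and the preprints cited there), and we do not use it.

### 1.3 Further Related Work

Decision CSPs of bounded arity, parameterised by solution size, were classified by Marx [17] on the Boolean domain. Bulatov and Marx [5] treated larger domains, for languages closed under substitution of constants.

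Decision problems with unbounded scopes have been studied through Perfect Code [7, 10], generalised domination [6, 13] and infinite constraint languages [16]. These works place various such problems in W[1] or W[2]. They do not treat weighted counting.

### 1.4 Our Contributions

Throughout, $g$ denotes a computable function that may change between occurrences. The letter $\lambda$ denotes a positive, computable, non-decreasing and unbounded function.

**Theorem 1.2** (Classification by Rank). *Let $\mathcal S$ be a finite set of signatures on any finite domain.*

1. *If all signatures in $\mathcal S$ are geometric, then $\text{p-Holant}^{\mathsf{UBD}}(\mathcal S)$ is solvable in polynomial time.*
2. *Suppose that all signatures in $\mathcal S\setminus\mathcal S_0$ are geometric, and that some signature in $\mathcal S_0$ is not identically zero. Then the problem is solvable in time $g(k)\,2^{O(kr)}|\Omega|^{O(1)}$. It is fixed-parameter tractable for $r\le(\log m)/\lambda(m)$. For a constant $C=C(\mathcal S)$, it is #W[1]-hard for $r\le C\log m$.*
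3. *Suppose that some $s\in\mathcal S\setminus\mathcal S_0$ is not geometric. Then $\text{p-Holant}^{d}_{\mathsf{uni}}(\mathcal S)$ is #W[1]-hard for infinitely many $d$. It is hard for every even $d\geq 2$ if $s$ is real-valued, and for every $d\ge2$ if $s$ is non-negative.*

In particular, at unbounded rank the problem is in polynomial time if all signatures are geometric, and #W[1]-hard otherwise.

The restrictions on $d$ in Part 3 cannot be dropped. Let $\omega$ be a primitive $q$-th root of unity, and let $s(\nu)=\omega^{\sum_i i\nu_i}$ if $|\nu|\le1$ and $s(\nu)=0$ otherwise. Summing over the value of a selected hyperedge of size $d$ gives the factor $\sum_i\omega^{id}$. Hence all $d$-uniform holants vanish unless $q$ divides $d$. For $q=2$ this signature is real.

Our second result separates the hard Boolean cases of unbounded rank.

**Definition 1.3.** Let $s:\mathbb N\to\overline{\mathbb Q}$.

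- The signature $s$ is *polynomial* if it equals $\prod_{j=0}^{\rho}\beta_j^{\binom xj}$ on its support, for some non-zero $\beta_0,\dots,\beta_\rho$, and its support is defined by finitely many conditions $P(x)=0$ or $P(x)\equiv0\pmod p$. Here each $P$ is an integer-valued polynomial and each $p$ is a prime.
- A *$t$-cube* of $s$ is a function $h(y)=s(c+\sum_iw_iy_i)$ on $\{0,1\}^t$, with integer *offset* $c\ge0$ and integer *steps* $w_i\ge1$. It is *defective* if it has at most one zero and $\prod_{|y|\text{ even}}h(y)\ne\prod_{|y|\text{ odd}}h(y)$.

**Theorem 1.4** (#W[1] versus #W[2]). *Let $q=1$.*

1. *If all signatures in $\mathcal S$ are polynomial, but not all are geometric, then $\text{p-Holant}^{\mathsf{UBD}}(\mathcal S)$ is #W[1]-equivalent.*
2. *If some $s\in\mathcal S$ has defective cubes of arbitrarily large dimension, then $\text{p-Holant}^{\mathsf{UBD}}(\mathcal S)$ is #W[2]-hard.*

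*Every signature whose support is finite or contains arbitrarily long intervals is either polynomial or has such cubes.*

For example, $2^{\binom x2}$ gives a #W[1]-equivalent problem. The signature $x+1$ gives a #W[2]-hard problem, because its values do not lie in a finitely generated multiplicative group.

**Theorem 1.5** (Optimal Exponent). *Let $s$ be a Boolean signature with cofinite support that is not polynomial. Unless FPT = #W[1], the problem $\text{p-Holant}^{\mathsf{UBD}}(\{s\})$ cannot be solved in time $g(k)\,m^{k/\lambda(k)}|\Omega|^{O(1)}$ for any $g$ and $\lambda$.*

As an application, let $\#\text{Factor}(S)$ count the sets of $k$ hyperedges, in a hypergraph of arbitrary rank, in which every vertex has its degree in $S$.

**Corollary 1.6.** *The problem $\#\text{Factor}(S)$ is #W[1]-equivalent if $S$ is finite and contains a positive integer, or if $S$ consists of the multiples of a prime. If $S\ne\mathbb N$ is cofinite, the problem is #W[2]-hard and the lower bound of Theorem 1.5 applies.*

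*Proof.* The indicator of $S$ is not geometric. It is polynomial in the first two cases, and has large defective cubes in the last (Lemma 4.1). ∎

### 1.5 Our Techniques

At logarithmic rank we test equality of selected objects with complementary labels, a device familiar from Perfect Code [10].

At constant rank we regard a signature as a formal moment sequence. The fingerprints of [3] are then its cumulants. Möbius inversion, in the spirit of [3, 18], isolates the homomorphism count of a single pattern. The main new step is a covering argument: one non-zero pattern with two independent cycles forces non-zero patterns of unbounded treewidth. It uses a non-archimedean Fredholm determinant, as in Serre [19].

At unbounded rank, a defective cube lets us attach a weight different from 1 to an arbitrary conjunction. The cube condition resembles the universal partial polymorphisms of Lagerkvist and Wahlström [14]. We also use the powering construction of small-bias sets [4], partial sums as in [1], and the splitting argument of Chen, Huang, Kanj and Xia [8].

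### 1.6 Conclusion and Future Work

Theorem 1.2 settles fixed-parameter tractability at unbounded rank for all signature sets. Two finer questions remain open.

First, Theorem 1.4 does not cover every support. Consider the indicator of $x\not\equiv0\pmod6$. It is not polynomial, since an integer-valued polynomial modulo $p$ has a power of $p$ as a period. It has no defective 6-cube, since any six integers have a non-empty subset with sum divisible by 6. The resulting problem is #W[1]-hard, but we do not know whether it is #W[1]-equivalent or #W[2]-hard.

Second, for $q\ge2$ and general complex weights, we do not determine the exact set of hard values of $d$.

## 2 Preliminaries

### 2.1 Parameterised Counting Complexity

All reductions are FPT Turing-reductions. We use the multicoloured form of #Clique: given a graph with vertex classes $V_1,\dots,V_K$ of size $n$, count the cliques with one vertex in each class. This problem is #W[1]-complete, and counting dominating sets of size $k$ is #W[2]-complete [11]. A problem is *#W[1]-equivalent* if it is interreducible with #Clique.

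Arithmetic is exact. For fixed $k$, the relevant signature values lie in a number field computable from $k$.

For a hypergraph $F$, an *$F$-instance* consists of a set $V_v$ for each vertex $v$ and a relation $R_f\subseteq\prod_{v\in f}V_v$ for each hyperedge $f$. A solution chooses an element of each $V_v$ so that all relations hold.

**Theorem 2.1** (Dalmau and Jonsson [9]). *Let $\mathcal F$ be a recursively enumerable class of hypergraphs of bounded rank and unbounded treewidth. Counting solutions of $F$-instances with $F\in\mathcal F$, parameterised by $|F|$, is #W[1]-hard.*

It suffices that the incidence graphs have unbounded treewidth.

### 2.2 Coloured Grids

We often call hyperedges *variables*. Adding a *constraint* with scope $W$ means adding a vertex that lies in exactly the hyperedges in $W$.

A *coloured grid* has its variables partitioned into $k$ classes. A class with one variable is a *pin*. An assignment is *colourful* if it *selects*, that is, makes non-zero, exactly one variable in each class. Let $\mathsf{Col}(\Omega)$ be the total weight of the colourful assignments. If $\Omega_J$ retains only the classes in $J$, inclusion-exclusion gives

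$$\mathsf{Col}(\Omega)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,\mathsf{Holant}(\Omega_J,k).\tag{1}$$

### 2.3 Cumulants

Let $\mathbb E$ be a linear functional on a polynomial ring with $\mathbb E1=1$. Define

$$\kappa(X_1,\dots,X_n)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\mathbb E\prod_{a\in B}X_a,$$

where $\pi$ ranges over the partitions of $[n]$. We use three standard formal facts [15]. The first is that a cumulant vanishes if its arguments split into two non-empty groups whose mixed moments factorise. The other two are the identities

$$\mathbb E[XY^2]=\kappa(X,Y,Y)+2\,\mathbb E[Y]\kappa(X,Y)+\mathbb E[X]\kappa(Y,Y)+\mathbb E[X]\mathbb E[Y]^2,\tag{2}$$

$$\begin{aligned}\kappa(XY,X,Y)={}&\kappa(X,X)\kappa(Y,Y)+\kappa(X,Y)^2\\&+\kappa(X,Y,X,Y)+\mathbb E[X]\kappa(Y,X,Y)+\mathbb E[Y]\kappa(X,X,Y).\end{aligned}\tag{3}$$

## 3 A Complete Parameterised Classification by Rank

This section proves Theorem 1.2.

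### 3.1 Tractability Results

Suppose that all signatures outside $\mathcal S_0$ are geometric. Let $B$ be the set of vertices with signatures in $\mathcal S_0$. An assignment of non-zero weight covers $B$, so the holant is zero if $|B|>kr$. Assume $|B|\le kr$.

For $v\notin B$ write $s_v(\nu)=c_v\prod_i\alpha_{v,i}^{\nu_i}$. For $v\in B$ introduce indeterminates $\xi_{v,1},\dots,\xi_{v,q}$. Expand

$$\prod_{v\notin B}c_v\cdot\prod_{e}\Big(1+z\sum_{i=1}^q\ \prod_{v\in e\setminus B}\alpha_{v,i}\prod_{v\in e\cap B}\xi_{v,i}\Big)\pmod{z^{k+1}}$$

one factor at a time. In the coefficient of $z^k$, replace each monomial $\prod_{v\in B}\xi_v^{\nu_v}$ by $\prod_{v\in B}s_v(\nu_v)$. The result is the holant.

There are at most $qkr$ indeterminates $\xi_{v,i}$, and their total degree is at most $kr$. Thus at most $2^{(q+1)kr}$ monomials occur for each power of $z$. This proves the time bound in Part 2.

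Suppose that $r\le(\log m)/\lambda(m)$. Either $\lambda(m)\ge k$ and $2^{O(kr)}$ is polynomial in $m$, or $m\le g(k)$. In both cases the running time is fixed-parameter tractable.

In Part 1, a vertex of $B$ carries the zero signature and makes the holant zero. If $B$ is empty, the expansion is univariate and takes polynomial time.

### 3.2 Hardness at Logarithmic Rank

Let $X$ and $Y$ be two classes whose variables have labels in $\{0,1\}^\ell$, with $\ell\ge1$. Let $P$ be a set of pins. The *link* of $X$ and $Y$ consists of $2\ell$ constraints with signature $s$. For each $j\in[\ell]$ and $\varepsilon\in\{0,1\}$ there is one with scope

$$P\ \cup\ \{x\in X:\text{bit }j\text{ of }x\text{ is }\varepsilon\}\ \cup\ \{y\in Y:\text{bit }j\text{ of }y\text{ is }1-\varepsilon\}.$$

Suppose a colourful assignment selects $x$ and $y$. At a bit where their labels agree, one of the two constraints contains only $x$ and the other only $y$. At a bit where they differ, one contains both and the other neither. This gives the following lemma.

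**Lemma 3.1.** *Suppose that $|P|=a$ and that $s(\nu)=0$ whenever $|\nu|=a$. On a colourful assignment $\sigma$, the link has weight zero if the selected labels differ. Otherwise its weight is*

$$\big(s(\nu+\mathbf e_{\sigma(x)})\,s(\nu+\mathbf e_{\sigma(y)})\big)^\ell,$$

*where $\nu$ counts the values of the pins and the $\mathbf e_i$ are the unit vectors.*

*Proof of the hardness in Part 2.* Choose a non-zero signature $s\in\mathcal S_0$ and a vector $\nu^*$ of least norm with $s(\nu^*)\ne0$. Put $a=|\nu^*|-1$.

Take an instance of #Clique with $n\ge K\ge3$. Between every two classes add $n$ disjoint edges on new vertices. This creates no $K$-cliques. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$, and make each $E_{ij}$ a class of variables.

For each $i$, arrange the $K-1$ classes $E_{ij}$ in a row and link consecutive ones. As the label of an edge, use the binary name of its endpoint in $V_i$. Give each link $a$ pins of its own. The selected labels agree in all links exactly when the selected edges form a clique.

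The weights of different value assignments might cancel, which we prevent as follows. A link has only $O_s(1)$ possible weights. Compute a polynomial $\Psi$ of degree $O_s(1)$ with $\Psi(0)=0$ that equals 1 on all its non-zero weights. A power of the weight of a link is obtained by repeating the link. Therefore

$$\sum_{\sigma\text{ colourful}}\ \prod_{\text{links }L}\Psi\big(\text{weight of }L\text{ under }\sigma\big)$$

is a linear combination of $g(K)$ values of $\mathsf{Col}$.

By Lemma 3.1, this sum is the number of cliques times an integer $M$. Here $M$ counts the ways to give a non-zero value to each class so that every link with agreeing labels has non-zero weight. It can be computed by enumeration. It is positive: choose $i$ with $\nu_i^*\ge1$, give every edge class the value $i$, and give each set of pins the counts $\nu^*-\mathbf e_i$.

Each variable belongs to at most four links, so the rank is $O_s(\log n)$. A query in (1) that retains an edge class has $m\ge n$, and hence rank $O_s(\log m)$. The other queries contain only $g(K)$ variables and are evaluated directly. ∎

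### 3.3 Hardness at Constant Rank

Let $s$ be as in Part 3. After scaling, $s(0)=1$. Define $\mathbb E$ on $\overline{\mathbb Q}[\xi_1,\dots,\xi_q]$ by $\mathbb E\xi^\nu=s(\nu)$. Give each vertex its own copy $\xi_v$ of the indeterminates, and let $\mathbb E$ factorise over the copies. For every grid over $\{s\}$,

$$\sum_{k\geq 0}\mathsf{Holant}(\Omega,k)z^k=\mathbb E\prod_e\Big(1+z\sum_{i=1}^q\prod_{v\in e}\xi_{v,i}\Big)=\mathbb E\exp\sum_e\Lambda_e,\tag{4}$$

where $\Lambda_e$ is the logarithm of the factor of $e$. Explicitly,

$$\Lambda_e=\sum_u\gamma_u\prod_{v\in e}\xi_v^u,\qquad \gamma_u=\frac{(-1)^{|u|-1}z^{|u|}}{|u|}.$$

The sum is over non-empty words $u$ on $[q]$, and $\xi^u=\xi_{u_1}\cdots\xi_{u_{|u|}}$.

A *pattern* is a $d$-uniform hypergraph $F$ without isolated vertices, possibly with repeated hyperedges. Its *coefficient* is the power series

$$\zeta(F)=\sum_{(u_f)_{f\in E(F)}}\ \prod_f\gamma_{u_f}\prod_{v\in V(F)}\kappa\big(\xi^{u_f}:f\ni v\big).$$

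**Lemma 3.2.** *If the patterns with $\zeta(F)\ne0$ have unbounded treewidth, then $\text{p-Holant}^{d}_{\mathsf{uni}}(\{s\})$ is #W[1]-hard.*

*Proof.* These patterns are recursively enumerable. Given one of them, find $k$ with $[z^k]\zeta(F)\ne0$. We count the solutions of an $F$-instance, which suffices by Theorem 2.1.

For each vertex $v$ of $F$, choose a partition $\pi_v$ of its incident hyperedges. Build a grid with one copy of $V_v$ for each block of $\pi_v$. Every tuple of $R_f$ becomes a hyperedge, which at $v$ uses the copy belonging to the block of $f$. Repeat this hyperedge $n_f$ times.

By (4), the holant at $k$ is a polynomial of degree at most $k$ in the numbers $n_f$. By interpolation we obtain the coefficient of $\prod_fn_f$, namely

$$[z^k]\sum_{(e_f)\in\prod_fR_f}\mathbb E\prod_f\Lambda_{e_f}.$$

Multiply this by $\prod_v(-1)^{|\pi_v|-1}(|\pi_v|-1)!$ and sum over all choices of partitions.

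Now expand each $\Lambda_{e_f}$ into words. For fixed tuples and words, the sum over $\pi_v$ gives the joint cumulant of the monomials $\xi_{e_f(v)}^{u_f}$ with $f\ni v$. This cumulant vanishes unless all the entries $e_f(v)$ coincide. Thus only solutions of the instance contribute, and each contributes $[z^k]\zeta(F)$. We have made $g(|F|)$ queries. ∎

**Lemma 3.3.** *Suppose that $\zeta(F)\ne0$ and that the incidence graph of $F$ is connected and has cycle rank at least two. Then the patterns with non-zero coefficient have unbounded treewidth.*

*Proof.* Let $I$ be a non-empty set of incidences of $F$. Form the cyclic cover $F_I^n$ from $n$ copies of $F$ by redirecting each incidence in $I$ from the hyperedge in copy $i$ to the vertex in copy $i+1$, modulo $n$. This is again a pattern.

*Claim.* If $\zeta(F)\ne0$, then $\zeta(F_I^n)\ne0$ for infinitely many $n$.

Cut the incidences in $I$, and prescribe a word on each side of each cut. Summing over the remaining words gives a matrix $M$ over $\overline{\mathbb Q}[[z]]$, indexed by tuples of words, with

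$$\zeta(F_I^n)=\operatorname{tr}M^n.$$

Index the rows by the words on the hyperedge side. A row containing the word $u$ is divisible by $z^{|u|}$. Hence, modulo any power of $z$, only finitely many rows are non-zero. The usual identity for finite matrices therefore yields

$$\det(1-yM)=\sum_j\delta_jy^j=\exp\Big(-\sum_{n\ge1}\frac{y^n}{n}\operatorname{tr}M^n\Big).$$

Up to sign, $\delta_j$ is the sum of the principal minors of order $j$. So $\operatorname{ord}_z(\delta_j)/j\to\infty$.

Suppose only finitely many traces are non-zero. Since $\operatorname{tr}M=\zeta(F)\ne0$, the number $\eta=\min_n\operatorname{ord}_z(\operatorname{tr}M^n)/n$ is finite. Substitute $z^{-\eta}y$ for $y$. All coefficients then have non-negative order, and we may set $z=0$. The determinant becomes a polynomial in $y$. The right-hand side becomes the exponential of a non-zero polynomial without constant term, which is not a polynomial. This proves the claim.

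Choose two incidences $c_1,c_2$ outside a spanning tree of the incidence graph. Apply the claim with $I=\{c_1\}$ and a large $n$. Apply it again to the resulting cover, with $I$ the set of lifts of $c_2$ and a large $n'$.

The final pattern has non-zero coefficient and contains copies of the spanning tree indexed by $\mathbb Z_n\times\mathbb Z_{n'}$. Lifts of $c_1$ join consecutive copies in the first direction, and lifts of $c_2$ do so in the second. Contracting the trees exhibits an $n\times n'$ grid minor. ∎

*Proof of Part 3.* By the two lemmas, it suffices to find one connected pattern of cycle rank at least two with non-zero coefficient.

Let $F_{n,h}$ have $n$ hyperedges that share $h$ vertices, each with $d-h$ further vertices of its own. Its cycle rank is $(n-1)(h-1)$, and

$$\zeta(F_{n,h})=\sum_{u_1,\dots,u_n}\kappa(\xi^{u_1},\dots,\xi^{u_n})^h\prod_{a=1}^n\gamma_{u_a}\big(\mathbb E\xi^{u_a}\big)^{d-h}.\tag{5}$$

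In the coefficient of $z^k$, every product $\prod_a\gamma_{u_a}$ has the same sign $(-1)^{k-n}$.

**Complex weights.** Put $\mu_i=s(\mathbf e_i)$. Let $b\ge2$ be the least norm of a vector $\nu$ with $s(\nu)\ne\mu^\nu$. If $\nu$ counts the letters of $(i_1,\dots,i_b)$, minimality gives

$$\kappa(\xi_{i_1},\dots,\xi_{i_b})=s(\nu)-\mu^\nu.\tag{6}$$

By (5), $[z^b]\zeta(F_{b,d})$ is the sum of the $d$-th powers of these numbers. They are not all zero, so by the Vandermonde determinant the sum is non-zero for infinitely many $d$. For $d\ge3$, the cycle rank is at least two.

**Real weights and even $d$.** Suppose that some cumulant of $n\ge3$ non-constant monomials is non-zero. There is no cancellation in (5) for $h=d$, so $\zeta(F_{n,d})\ne0$.

Otherwise, (3) with $Y=X$ gives $\kappa(X,X)=0$ for all monomials $X$. Applying (3) again gives $\kappa(X,Y)=0$ for all monomials $X,Y$. Then $\mathbb E$ is multiplicative and $s$ is geometric, a contradiction.

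**Non-negative weights and $d\ge3$.** Let $\mathcal B$ be the set of non-constant monomials with positive expectation. If some cumulant of $n\ge3$ members of $\mathcal B$ is non-zero, then $\zeta(F_{n,2})\ne0$, again because there is no cancellation. Suppose that all such cumulants vanish.

For $X\in\mathcal B$, equation (2) and $\mathbb E[X^3]\ge0$ give $\kappa(X,X)\ge-\mathbb E[X]^2/3$. Hence $X^2\in\mathcal B$, and (3) gives $\kappa(X,X)=0$.

For $X,Y\in\mathcal B$, equation (2) now gives $\kappa(X,Y)\ge-\mathbb E[X]\mathbb E[Y]/2$. Hence $XY\in\mathcal B$, and (3) gives $\kappa(X,Y)=0$.

Thus $\mathcal B$ is closed under products and $\mathbb E$ is multiplicative on it. The number in (6) is therefore zero if $\mu^\nu>0$, and non-negative otherwise. It follows that $[z^b]\zeta(F_{b,d})>0$. ∎

## 4 #W[1]-Equivalence and #W[2]-Hardness at Unbounded Rank

From now on $q=1$, and we identify assignments with sets of hyperedges.

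### 4.1 Polynomial Signatures and Defective Cubes

**Lemma 4.1.**

1. *Every signature with finite support is polynomial.*
2. *A nowhere-zero signature is either polynomial or has defective cubes with offset 0 and unit steps in infinitely many dimensions.*
3. *If $s$ has a zero and its support contains arbitrarily long intervals, then $s$ has defective cubes of every dimension. If the support is cofinite, they can be chosen with a fixed offset and unit steps.*
4. *The defective cubes of a polynomial signature have bounded dimension.*

*Proof.* For a nowhere-zero sequence, Newton's formula gives

$$s(x)=\prod_{j\le x}\beta_j^{\binom xj},\qquad \beta_j=\prod_{i=0}^js(i)^{(-1)^{j-i}\binom ji}.$$

The $j$-cube with offset 0 and unit steps is defective exactly when $\beta_j\ne1$. This proves (2).

For (1), replace the zeros up to the largest support element by ones and apply the same formula on that interval. The support is the zero set of an integer polynomial.

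For (3), let $s(c)=0$. Choose $w_i$ successively so that the interval $c+w_i+[0,w_1+\dots+w_{i-1}]$ lies in the support. The only zero of the resulting cube is $y=0$. In the cofinite case, take the largest zero as $c$ and take all steps equal to 1.

For (4), the alternating sum of a polynomial over a $t$-cube vanishes once $t$ exceeds its degree. So in large dimension, a defining condition cannot fail at exactly one corner. If no corner is a zero, the two products in Definition 1.3 agree. ∎

This proves the last sentence of Theorem 1.4.

### 4.2 Reduction to #Clique

*Proof of Theorem 1.4(1).* Hardness follows from Theorem 1.2. For the converse, let $\rho$ bound all degrees in the definitions of the signatures.

Let $A$ be a set of $k$ hyperedges, and let $x_v$ be the degree of $v$ in $A$. Call $A$ *feasible* if every $x_v$ is in the support of $s_v$. The weight of a feasible set is determined by the constantly many integers

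$$T_{s,j}(A)=\sum_{v:\,s_v=s}\binom{x_v}{j}\le2^kN\qquad(s\in\mathcal S,\ 0\le j\le\rho).$$

It suffices to count the feasible sets with each of the $g(k)N^{O(1)}$ possible value vectors.

Consider one condition $P(x)\equiv0\pmod p$ in the definition of a signature $s$. A condition $P(x)=0$ can be put in this form by choosing $p>\max_{x\le k}|P(x)|$. Number the vertices $0,\dots,N-1$, and choose a power $Q$ of $p$ with $2mN\le Q\le2pmN$. Define

$$f_A(y)=\sum_{v:\,s_v=s}P(x_v)\,y^v\in\mathbb F_Q[y].$$

If the condition holds at all these vertices, $f_A$ is the zero polynomial. Otherwise it has at most $N$ roots.

For each condition introduce $k$ variables $y_1,\dots,y_k\in\mathbb F_Q$. Count the choices of $A$ and of all these variables such that $T_{s,j}(A)$ has the prescribed values and every equation $f_A(y_l)=0$ holds. Divide by $Q^k$ for each condition.

A feasible set with the prescribed values contributes 1. An infeasible set contributes at most $(2m)^{-k}$. Since there are at most $m^k$ sets, rounding down gives the required number.

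It remains to perform this count. Write $A=\{e_1<\dots<e_k\}$. The number $\binom{x_v}j$ counts the $j$-subsets of $A$ whose members all contain $v$. Also, $P$ is an integer combination of binomial coefficients. Thus each $T_{s,j}(A)$ and each $f_A(y_l)$ is a sum of $g(k)$ terms. Every term depends on at most $\rho$ of the $e_i$ and at most one $y_l$.

Introduce a variable for every partial sum. We obtain a CSP with $g(k)$ variables and constraints, arity at most $\rho+3$, and tables of size $g(k)|\Omega|^{O(1)}$. The partial sums are determined, so the count is unchanged.

Finally, make a vertex class from the allowed tuples of each constraint, and join two tuples from different classes when they agree on their common variables. The solutions correspond bijectively to the multicoloured cliques. ∎

### 4.3 #W[2]-Hardness

**Lemma 4.2.** *Let $h$ be a defective $t$-cube. Consider the functions obtained from $h$ by replacing each argument $y_i$ by one of $y_i$, $1-y_i$, 0 and 1. A product of $g(t)$ such functions is, up to a computable non-zero constant, equal to some $\theta\ne1$ at $y=0$ and to 1 elsewhere.*

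*Proof.* After negating arguments, we may assume that $h(y)\ne0$ for $y\ne0$. For $J\subseteq[t]$, let $h_J$ arise by setting the arguments outside $J$ to 1.

If $J\ne[t]$, then $h_J$ is nowhere zero. The product of $h_J(y\oplus\varepsilon)$ over all $\varepsilon\in\{0,1\}^J$ is a non-zero constant. Omitting $\varepsilon=0$ expresses $1/h_J$, up to a constant, as a product of the required kind. Hence we can express

$$H=\prod_{J\subseteq[t]}h_J^{(-1)^{t-|J|}}.$$

If $y_i=1$, the factors for $J\not\ni i$ and $J\cup\{i\}$ are non-zero and cancel, so $H(y)=1$. Finally, $\theta=H(0)=\prod_yh(y)^{(-1)^{|y|}}$ differs from 1 because $h$ is defective. ∎

Let $A_1,\dots,A_L$ be non-empty finite sets. A *test* on $a\in\prod_iA_i$ is a conjunction of at most $t$ conditions of the form $a_i\in B$, on distinct coordinates. Given a list of tests, let $\tau(a)$ be the number of them that hold.

**Lemma 4.3.** *Suppose that $s$ has a defective $t$-cube with offset $c$. Assume that its steps all equal 1, or that $s(x)=0\ne s(x+1)$ for some $x$. Then we can construct a coloured grid $\Omega$ over $\{s\}$ such that $\mathsf{Col}(\Omega)$ is a computable non-zero multiple of $\sum_a\theta^{\tau(a)}$.*

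*The number of classes depends only on $L$ and the cube, and the construction takes polynomial time up to a factor depending on these. For unit steps, the classes are the $A_i$ and at most $c+t$ pins.*

*Proof.* Add at most $t$ one-element sets, so that each test can be padded to exactly $t$ conditions. Make $\max_jw_j$ classes for each set $A_i$, each a copy of it. If there are several copies, link them as in Lemma 3.1, using $x$ pins per link and distinct labels for the elements. This forces the copies to select the same element and contributes a non-zero constant. Add $c$ further pins.

For a given test, let $y_j=0$ if its $j$-th condition holds and $y_j=1$ otherwise. Each factor in Lemma 4.2 has the form $h(y')$, where $y'_j$ depends only on the coordinate in the $j$-th condition.

Realise this factor by one constraint. Its scope contains the $c$ pins and, for each $j$, the elements with $y'_j=1$ in $w_j$ copies of that coordinate. Exactly $c+\sum_jw_jy'_j$ selected variables lie in the scope. Up to a constant, each test now contributes $\theta$ if it holds and 1 otherwise. ∎

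*Proof of Theorem 1.4(2).* Lemma 4.3 applies in arbitrarily large dimension. Indeed, if $s$ is nowhere zero, Lemma 4.1(2) and (4) provide unit steps. If $s$ has a zero, then its support is infinite, so $s(x)=0\ne s(x+1)$ for some $x$.

Let $G$ be a graph on $\{0,\dots,n-1\}$. We count the ordered $k$-tuples of vertices that dominate $G$. Their number is $\sum_{j\le k}j!\,S(k,j)D_j$, where $D_j$ counts the dominating sets of size $j$ and $S(k,j)$ is a Stirling number. These counts determine $D_k$ recursively.

Search for a suitable defective cube of dimension at least $k+1$, and compute its $\theta$. Take $A_1=\dots=A_k=V(G)$. Let $U(a)$ be the set of vertices not dominated by $a$. For each $v$, the statement $v\in U(a)$ is a test.

*Case 1: $\theta=0$.* Using each of these tests once gives the desired count.

*Case 2: $\theta\ne0$ is not a root of unity.* Repeating each test $j$ times gives $\sum_a\theta^{j|U(a)|}$. The values for $j=0,\dots,n$ form a non-singular Vandermonde system. It determines the number of tuples with $U(a)=\emptyset$.

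*Case 3: $\theta$ is a root of unity.* By repeating tests, we replace $\theta$ by a power $\omega$ of prime order $p$. Choose a power $Q$ of $p$ with $2n^2\le Q\le2pn^2$. Add $k$ coordinates, each ranging over $\mathbb F_Q^2$.

For every new coordinate, every vertex $v$ and every pair $(\alpha,\beta)$, take the test that $v\in U(a)$ and that this coordinate equals $(\alpha,\beta)$. Repeat it $\operatorname{Tr}(\beta\alpha^v)\in\{0,\dots,p-1\}$ times. For fixed $a$, summing over one new coordinate gives

$$\sum_{\alpha,\beta}\omega^{\operatorname{Tr}\left(\beta\sum_{v\in U(a)}\alpha^v\right)}=Q\cdot\#\Big\{\alpha:\sum_{v\in U(a)}\alpha^v=0\Big\}.$$

This equals $Q^2$ if $U(a)=\emptyset$, and lies between 0 and $Qn$ otherwise. Dividing the total by $Q^{2k}$ gives the desired count plus a non-negative error of at most $n^k(n/Q)^k<1$. We round down. ∎

### 4.4 Optimality of the Exponent

*Proof of Theorem 1.5.* By Lemma 4.1, $s$ has defective cubes with unit steps and one fixed offset in infinitely many dimensions. Suppose that an algorithm with the stated running time exists. We solve #Clique in FPT time.

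Choose such a dimension $t\ge2$ for which $\ell=\lfloor t/2\rfloor$ satisfies $\lambda(\ell)\ge K$. Put $n'=\lceil n^{1/\ell}\rceil$, so that $(n')^\ell\le2^\ell n$. After adding isolated vertices, identify each $V_i$ with $[n']^\ell$. A choice of one vertex per class is now described by $K\ell$ coordinates, each with $n'$ values.

Fix $i<j$. For each non-adjacent pair in $V_i\times V_j$, the statement that this pair is chosen is a test with $2\ell\le t$ conditions. At most one of these tests holds. Together they contribute a factor $W_{ij}$, equal to 1 if the chosen pair is adjacent and to $\theta$ otherwise.

The number of cliques is therefore

$$\sum_a\ \prod_{i<j}\frac{W_{ij}-\theta}{1-\theta}.$$

Expand the product and apply Lemma 4.3 and (1). This gives $g(K)$ queries, each with

$$\ell\le k\le CK\ell,\qquad m\le g(K)\,n',\qquad|\Omega|\le g(K)\,n^{O(1)},$$

where $C$ depends only on $s$. Since $\lambda(k)\ge K$, we have

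$$m^{k/\lambda(k)}\le\big(g(K)\,n'\big)^{C\ell}\le g(K)\,n^{C}.$$

Thus #Clique is fixed-parameter tractable. ∎

### 4.5 Removing Repeated Hyperedges

It remains to justify the claim in Section 1.1 that repetitions are unnecessary for $q=1$. For Theorem 1.2(3), this is Theorem 1.1. All other hardness proofs use a coloured grid over a single non-geometric signature $s$. Fix $b\ge1$ with $s(b)\ne0$.

For each class $X$, label its variables injectively by $\{0,1\}^\ell$, with $\ell\ge1$ minimal. Add a class $Y=\{0,1\}^\ell$ and $b+1$ new pins. Let $P$ consist of $b-1$ of these pins. Add the following constraints:

- for each new pin, one constraint on the other $b$ pins;
- one constraint on $P\cup Y$;
- $j$ copies of the link of $X$ and $Y$ with pins $P$, where $j\in\{1,2\}$.

Whichever variable of $X$ is selected, summing over the choice in $Y$ gives the factor

$$s(b)^{b+2}\Big(s(b)^{2j}+\big(s(b-1)s(b+1)\big)^j\Big)^\ell.$$

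This is non-zero for at least one $j\in\{1,2\}$, and we use such a $j$.

The first kind of constraint distinguishes the new pins from each other and from the remaining variables. The second distinguishes $X$ from $Y$. The link distinguishes the variables within each of $X$ and $Y$. Since different original classes receive separate constraints, all hyperedges are now distinct and non-empty. This remains true when classes are deleted in (1).

The numbers of classes and of variables grow by constant factors, and the rank grows by $O(\log n)$. In Section 3.2, a query that retains neither an edge class nor its partner $Y$ still has only $g(K)$ variables. Hence all the stated bounds are preserved. ∎
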